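\documentclass[12pt]{amsart}
\usepackage[margin=1in, centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[Kloosterman sums with two prime factors]{Sign changes of almost all Kloosterman sums $S(k,k;n)$ with moduli having two prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_0$ be a large absolute constant. We show unconditionally that, for almost all $k\le(\log X)^{C_0}$, the Kloosterman sum $\Kl(k^2;n)$ takes each sign for $\gg X/\log X$ products of two primes $n\le X$. For almost all such $k$ we also treat prime moduli, and obtain $|\sum_{p\le X}\Kl(k^2;p)|\le0.41\,\pi(X)$, where Weil's bound gives $2\pi(X)$. The main tool is an estimate for trilinear forms in the modulus, with arbitrary coefficients. It is proved by a moment method on a graph of lattice vectors whose edges carry Kloosterman sums. The case $k=1$ remains open.
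\bigskip

\textbf{Keywords} Kloosterman sum; Sign change; Trilinear form; Farey dissection; Sums of products
\bigskip

\textbf{MSC(2020)} 11L05, 11N36 (11L20, 11T23, 05C50)
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For integers $a,b$ and $n\ge1$, write
$$
S(a,b;n)=\mathop{{\sum}^*}_{x(n)}e\left(\frac{ax+b\overline{x}}{n}\right),\qquad \Kl(a;n)=\frac{S(a,1;n)}{\sqrt n}.
$$
These numbers are real, and by Weil and Estermann
\begin{equation}\label{weil}
|S(a,b;n)|\le\tau(n)(a,b,n)^{1/2}n^{1/2}.
\end{equation}
Katz \cite{Katz1988} proved that the values $\Kl(a;p)$, $1\le a<p$, become equidistributed in $[-2,2]$ for the Sato--Tate measure
$$
\mathrm d\mu_{\mathrm{ST}}=\frac1{2\pi}\sqrt{4-t^2}\,\mathrm dt
$$
as the prime $p$ grows. He had earlier proposed the same law with $a$ fixed and $p$ varying \cite{Katz1980}.

\begin{conjecture}\label{conj}
For each integer $a\ne0$, the values $\Kl(a;p)$, $p\le X$, become equidistributed for $\mu_{\mathrm{ST}}$ as $X\to\infty$.
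\end{conjecture}

It is not even known that $\Kl(a;p)$ changes sign infinitely often, and so one turns to almost primes. Fouvry and Michel \cite{FM} showed that $\Kl(1;n)$ has each sign for $\gg X/\log X$ square-free $n\le X$ with at most $23$ prime factors. The number $23$ was lowered to $18$ by Sivak-Fischler \cite{SF}, to $15$ by Matom\"aki \cite{Mat}, to $10$ and $7$ by Xi \cite{Xi1,Xi2}, and to $6$ by Zhang and Zhong \cite{ZZ}, whose paper is our starting point. Recent preprints reach $5$ (Xiao \cite{Xiao}), $4$ (Xiao and Li \cite{XL}) and $3$ (Hu, Liu and Zhang \cite{HLZ}, who also report independent work of Matom\"aki and Xi). Li and Zhong \cite{LZ} obtain infinitely many sign changes with exactly three prime factors.

For two prime factors, sign changes were proved by Drappeau and Maynard \cite{DM} on the assumption that Landau--Siegel zeros exist. The same assumption gives them cancellation over prime moduli.

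One can also average over the arguments of the Kloosterman sum. Katz's work and completion of sums give Conjecture \ref{conj} for almost all $a$ in an interval of length $X^{1/2+\varepsilon}$, and Shparlinski \cite{Sh} averages over both arguments. In these results the size of the family is a power of $X$.

\subsection{Our result}

We treat two prime factors and prime moduli, without any hypothesis, in a family whose size is a power of $\log X$. The family is
$$
\Kl(k^2;n)=\frac{S(k,k;n)}{\sqrt n}\qquad((k,n)=1),
$$
and its first member is the sum studied above.

\begin{theorem}\label{thm:two}
There are absolute constants $C_0,c_0>0$ with the following property. Let $X$ be sufficiently large and
\begin{equation}\label{Krange}
(\log X)^{C_0}\le K\le\exp\big((\log X)^{1/3}\big).
\end{equation}
Then for all but at most $K(\log X)^{-2}$ positive integers $k\le K$, and for both choices of sign,
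$$
\#\left\{(p,q):\ p,q\text{ prime},\ X^{2/5}<q<p,\ pq\le X,\ \pm\Kl(k^2;pq)>0\right\}\ge c_0\frac{X}{\log X}.
$$
\end{theorem}

This is a positive proportion of the pairs $(p,q)$ in question.

\begin{theorem}\label{thm:primes}
Let $X$ and $K$ be as in Theorem \ref{thm:two}. For all but at most $K(\log X)^{-2}$ positive integers $k\le K$,
$$
\Big|\sum_{p\le X}\Kl(k^2;p)\Big|\le0.41\,\pi(X).
$$
\end{theorem}

The exceptional sets are small enough to give a statement about individual sums.

\begin{corollary}\label{cor}
For all $k$ in a set of natural density one, the conclusions of Theorems \ref{thm:two} and \ref{thm:primes} hold for every $X$ with
$$
2\exp\big((\log2k)^3\big)\le X\le\exp\big(k^{1/C_0}\big).
$$
\end{corollary}

We do not obtain infinitely many sign changes on products of two primes for $k=1$, or for any other fixed $k$: the range in Corollary \ref{cor} is finite. Nor do we obtain $o(\pi(X))$ in Theorem \ref{thm:primes}. Both limitations are discussed in Section \ref{sec:conclusion}.

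The sieve arguments quoted above bound the unwanted moduli in absolute value. We show that most of them cancel. In particular, for almost all $k$ there is cancellation over the moduli free of primes below $X^{1/4-\varepsilon}$ (Proposition \ref{prop:sieve}).

\medskip
{\bf Notations }

$\bullet$ $\LL=\log X$ and $e(x)=e^{2\pi ix}$. We write $n\sim N$ for $N<n\le2N$.

$\bullet$ The letters $p,q,c,c'$ denote primes, and $k,k'$ denote positive integers.

$\bullet$ $P^-(n)$ is the least prime factor of $n$, with $P^-(1)=\infty$.

$\bullet$ A bar denotes an inverse to the relevant modulus, and $\sum^*$ runs over reduced classes.

$\bullet$ $|\cdot|$ is the maximum norm on $\mathbb R^2$, and $\det((b,y),(a,u))=bu-ya$. A vector in $\Z^2$ is \emph{primitive} if its coordinates are coprime. Its \emph{class modulo $p$} is then its image in $\mathbb P^1(\F_p)$.

$\bullet$ $\varepsilon\in(0,1/100]$ is fixed, $\theta=\varepsilon/10^4$, and $g$ is a fixed smooth function with compact support in $(0,1)$. Implied constants may depend on $\varepsilon$ and $g$ unless they are called absolute, and $X$ is large in terms of $\varepsilon$ and $g$.

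\section{Preliminary}

\subsection{Local factors and lattice triples}\label{sub:triples}

Put $f_n(x)=\Kl(x^2;n)$ if $(x,n)=1$, and $f_n(x)=0$ otherwise. Then $|f_n(x)|\le\tau(n)$, and the Chinese remainder theorem gives
\begin{equation}\label{twisted}
f_{mn}(x)=f_m(x\overline n)f_n(x\overline m)\qquad((m,n)=1).
\end{equation}
We set $f_p(x\overline y)=0$ when $p\mid y$.

Let $c,c'>K$ be distinct primes. A \emph{triple} for $(c,c')$ consists of primitive vectors $(\bw,\bh,\bw')$ such that
\begin{equation}\label{triple}
\det(\bh,\bw)=kc',\qquad\det(\bh,\bw')=k'c\qquad\text{for some }k,k'\le K.
\end{equation}
The set of triples is invariant under $\mathrm{SL}_2(\Z)$. We often use the following fact about primitive vectors:
\begin{equation}\label{parallel}
n\mid\det(\bh,\bw)\quad\Longrightarrow\quad\bh\equiv\lambda\bw\ (\mathrm{mod}\ n)\text{ for some }\lambda\text{ with }(\lambda,n)=1.
\end{equation}
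It is clear for $\bw=(1,0)$, and the general case follows by a change of basis. Thus, in a triple, $\bh$ has the class of $\bw$ modulo $c'$ and the class of $\bw'$ modulo $c$. Since $c\nmid kc'$ and $c'\nmid k'c$, the classes of $\bw$ and $\bw'$ differ modulo both primes.

\subsection{Outline of the proof}

Both theorems come from the following estimate.

\begin{proposition}\label{prop:sieve}
Let $1\le K\le\exp(\LL^{1/3})$ and $z=X^{1/4-\varepsilon}$. Let $|\lambda_d|\le1$, with $\lambda_d=0$ unless $d=1$ or $d$ is a prime in $[z,X^{1/2-\varepsilon}]$. Then
$$
\sum_{k\le K}\Big|\sum_d\lambda_d\sum_{P^-(m)\ge z}g\left(\frac{dm}X\right)f_{dm}(k)\Big|\ll K^{1-\theta/2}X\LL^{O(1)}.
$$
\end{proposition}

We prove it by Buchstab iteration, in the manner of Duke, Friedlander and Iwaniec \cite{DFI1} and Harman \cite{Har}. Kuznetsov's formula handles the divisors up to almost $X^{1/2}$. What remains are moduli $abc$, where $c$ is the prime that carries the divisor past that limit, and neither $a$ nor $b$ is much larger than $X^{1/2}$. These are covered by our main new estimate.

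\begin{proposition}\label{prop:tri}
Let $1\le K\le\exp(\LL^{1/3})$, and suppose that
$$
ABC\asymp X,\qquad\tfrac12\exp(\LL^{1/2})\le C\le X^{1/4-\varepsilon},\qquad\max(A,B)\le K^\theta X^{1/2}.
$$
Let $|\alpha_a|\le\tau(a)$, $|\beta_b|\le\tau(b)$ and $|\gamma_c|\le1$. Then, with $c$ running over primes,
$$
\sum_{k\le K}\Big|\sum_{\substack{a\sim A,\ b\sim B,\ c\sim C\\(a,b)=(ab,c)=1}}\alpha_a\beta_b\gamma_cf_{abc}(k)\Big|\ll K^{1-\theta}X\LL^{O(1)}.
$$
\end{proposition}

By \eqref{twisted} the summand has three local factors. Cauchy's inequality over the residue classes modulo $b$ removes one of them and produces a congruence, as in the treatment of Kloosterman fractions in \cite{DFI2}. The solutions of this congruence are the triples \eqref{triple}. We view a triple as an edge from $\bw$ to $\bw'$. The local factors at $a$ and $a'$ then sit on the vertices, and those at $c$ and $c'$ sit on the edges.

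A Farey dissection cuts this graph into many copies of one finite graph, whose typical degree is about $K^2$. From copy to copy the edge weights change like random signs, by Deligne's theorem. No function on the vertices can correlate with such signs, and a moment argument makes this precise.

That last step is a form of the trace method for semirandom systems of parity constraints; see \cite{AGK}, and \cite{HKM} for weighting by degrees. To our recollection, a moment method on a graph of primitive vectors also occurs, for a different problem, in \cite{OAI}. We use no result from these three papers.

\section{Some Lemmas}

The first lemma is the estimate of Fouvry and Michel \cite{FM} for moduli in a progression, made uniform in $k$.

\begin{lemma}\label{lem:typeI}
For $k\le\exp(\LL^{1/3})$ and $1\le b\le X^{1/2}$,
$$
\sum_{n\equiv0(b)}g\left(\frac nX\right)f_n(k)\ll\tau(k)^2\tau(b)\LL^2\left(1+\frac{k^2}b\right)X^{1/2}\left(\frac X{b^2}\right)^{7/32}.
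$$
\end{lemma}

\begin{proof}
The sum vanishes unless $(b,k)=1$. Detecting $(n,k)=1$ by M\"obius inversion, we write it as $X^{1/2}\sum_{\delta\mid k}\mu(\delta)Z_{b\delta}(G_1,X)$, where $G_1(x)=x^{1/2}g(x)$ and
$$
Z_N(G,Y)=\sum_{n\equiv0(N)}\frac{S(k,k;n)}nG\left(\frac nY\right).
$$
Let $G\in C_c^\infty(0,\infty)$ be fixed, and let $Y\ge C_1k$ with $C_1$ a large constant. We apply Kuznetsov's formula for $\Gamma_0(N)$. The holomorphic forms and the real spectrum are bounded by the spectral large sieve and the standard bounds for Bessel transforms \cite[Theorems 1, 2 and Lemma 7.1]{DI}. This gives
\begin{equation}\label{kuz}
Z_N(G,Y)=\sum_j\omega_j\int_0^\infty\frac{J_{-2\vartheta_j}(x)-J_{2\vartheta_j}(x)}{\sin\pi\vartheta_j}\,G\left(\frac{4\pi k}{xY}\right)\frac{\mathrm dx}x+O\left(\Big(1+\frac{k^2}N\Big)\log Y\right).
\end{equation}
Here $1/4-\vartheta_j^2$ runs over the exceptional eigenvalues, and $0<\vartheta_j\le7/64$ by Kim and Sarnak \cite{KS}. The weight $\omega_j$ depends only on $N$, $k$ and $j$. It is non-negative, because the two arguments of $S(k,k;n)$ are equal.

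For small $x$ and $|\nu|\le1/4$, the power series shows that $-\partial J_\nu(x)/\partial\nu\asymp x^\nu\log(1/x)$. Hence the kernel in \eqref{kuz} is $\gg x^{-2\vartheta_j}$ and $\ll x^{-2\vartheta_j}\log(1/x)$.

Take $N=b\delta$ and $Y_0=\max(b^2,C_1k)$, and fix a non-zero $G_0\ge0$ supported in $[1,2]$. By \eqref{weil},
$$
Z_N(G_0,Y_0)\ll\frac{\tau(b)\tau(\delta)\delta^{1/2}}{Y_0^{1/2}}\sum_{m\le2Y_0/N}\tau(m)(k,m)^{1/2}\ll\tau(b)\tau(k)\LL\frac{Y_0^{1/2}}b.
$$
So \eqref{kuz} and positivity give
$$
\sum_j\omega_j(Y_0/k)^{2\vartheta_j}\ll\tau(b)\tau(k)\LL(1+k^2/b).
$$
Now apply \eqref{kuz} to $Z_N(G_1,X)$, use $(X/k)^{2\vartheta_j}\le(Y_0/k)^{2\vartheta_j}(X/b^2)^{7/32}$, and sum over $\delta$.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $j\ge1$, let $p\nmid k$, and put $T(x)=U_j(f_p(k\overline x)/2)$, where $U_j$ is the Chebyshev polynomial of the second kind. For $Y\ge2$,
$$
\sum_{q\le Y,\ q\ne p}T(q)\ll_jY(1+p/Y)^{1/12}p^{-1/50}.
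$$
For coefficients bounded by $1$,
$$
\sum_{\substack{m\sim M,\ n\sim N\\p\nmid mn}}\alpha_m\beta_nT(mn)\ll_jMN\left(\frac1{p^{1/4}}+\frac1{M^{1/2}}+\frac{p^{1/4}(\log p)^{1/2}}{N^{1/2}}\right).
$$
\end{lemma}

\begin{proof}
These are Theorems 1.5 and 1.17 of Fouvry, Kowalski and Michel \cite{FKM1}. They are applied to the $j$-th symmetric power of the pullback of the Kloosterman sheaf by $x\mapsto k^2/x^2$. This sheaf is geometrically irreducible of rank $j+1\ge2$, and its conductor is bounded in terms of $j$.
\end{proof}

The next lemma is a sum of products in the sense of \cite{FKM2}. We give the proof because the number of factors will be unbounded.

\begin{lemma}\label{lem:products}
Let $p$ be odd, and let $P_1,\dots,P_m\in\F_p[T]$ be square-free of degree $1$ or $2$. Suppose that $P_1$ is not a scalar multiple of any other $P_i$. Then for every $h\in\F_p$,
$$
\Big|\sum_{t\in\F_p}e\left(\frac{ht}p\right)\prod_{i=1}^mf_p\big(\overline{P_i(t)}\big)\Big|\le4m2^m\sqrt p.
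$$
\end{lemma}

\begin{proof}
The normalized Kloosterman sheaf on $\mathbb G_m$ is lisse of rank two and pure of weight zero, with trace function $-\Kl(x;p)$. It is tame at $0$, has both slopes $1/2$ at $\infty$, and has geometric monodromy group $\mathrm{SL}_2$ \cite[Theorems 4.1.1 and 11.1]{Katz1988}.

Let $\mathcal F_i$ be its pullback by $P_i^{-2}$. This also has geometric monodromy group $\mathrm{SL}_2$. It has slopes $1$ at the roots of $P_i$, is lisse at the other finite points, and is tame at $\infty$. At a root, wild inertia acts through a non-trivial $p$-subgroup of $\mathrm{SL}_2$, which is not central since $p$ is odd. Thus the finite singularities of $\operatorname{Ad}\mathcal F_i$ are exactly the roots of $P_i$. It follows that $\operatorname{Ad}\mathcal F_1$ is not geometrically isomorphic to $\operatorname{Ad}\mathcal F_i$ for $i>1$.

Let $U$ be the affine line with the roots of all $P_i$ removed. Let $\mathfrak g\subset\mathfrak{sl}_2^m$ be the Lie algebra of the geometric monodromy group of $\bigoplus\mathcal F_i$ on $U$. It surjects onto each factor, so it is semisimple, and each projection is non-zero on exactly one simple ideal. If the projections $1$ and $i$ had the same kernel, then $\operatorname{Ad}\mathcal F_1$ and $\operatorname{Ad}\mathcal F_i$ would be isomorphic. Therefore $\mathfrak g$ contains $\mathfrak{sl}_2\oplus0\oplus\dots\oplus0$, and $\bigotimes\mathcal F_i$ has no geometric quotient of rank one.

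Let $\mathcal H$ be the twist of $\bigotimes\mathcal F_i$ by the Artin--Schreier sheaf of $e(ht/p)$. Then $H_c^2(U_{\overline{\F}_p},\mathcal H)=0$, and also $H_c^0=0$. The sheaf $\mathcal H$ has rank $2^m$, and its slopes are at most $1$ at each of the $n\le2m+1$ points of $\mathbb P^1\setminus U$. The Euler--Poincar\'e formula gives $\dim H_c^1\le2^m(n-2)+2^mn\le4m2^m$. The trace formula and Deligne's theorem complete the proof.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $\bh$ be primitive, let $n\ge1$, and let $\Omega\subset\mathbb R^2$ be a convex body symmetric about the origin. The number of primitive $\bw\in\Omega$ with $n\mid\det(\bh,\bw)$ is $\ll1+\operatorname{area}(\Omega)/n$.
\end{lemma}

\begin{proof}
The condition $n\mid\det(\bh,\bw)$ defines a lattice of index $n$. If its points in $\Omega$ are collinear, at most two of them are primitive. Otherwise Pick's theorem, applied to their convex hull, bounds their number by $2+2\operatorname{area}(\Omega)/n$.
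\end{proof}

\section{Proof of the second Proposition}

We may assume that the coefficients are real and, by symmetry, that $A\le B$. We may also assume that $K^\theta\ge\LL$, since otherwise the trivial bound suffices. The hypotheses give
\begin{equation}\label{sizes}
C\ge K^{100},\qquad\frac B{AC}\ll K^{2\theta}.
\end{equation}
The terms with $\tau(a)>K^\theta$ contribute $\ll K^{1-\theta}X\LL^{O(1)}$, as we see by inserting the factor $\tau(a)K^{-\theta}$. We remove them, so that $|\alpha_af_a|\le K^{2\theta}$. Put
$$
\Delta=K^{10\theta}.
$$

\subsection{Cauchy's inequality and passage to triples}

For suitable signs $\kappa_k=\pm1$, the sum to be estimated is
$$
\mathcal T=\sum_{b\sim B}\mathop{{\sum}^*}_{v(b)}\beta_bf_b(v)Y(b,v),\qquad
Y(b,v)=\sum_{\substack{k\le K,\ a\sim A,\ c\sim C\\(a,c)=(ac,b)=1\\k\equiv vac\,(b)}}\kappa_k\alpha_a\gamma_cf_a(k\overline{bc})f_c(k\overline{ab}).
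$$
Hence $\mathcal T^2\ll B^2\LL^{O(1)}\sum_{b,v}Y(b,v)^2$. Expand the square, with variables $(k,a,c)$ and $(k',a',c')$. They satisfy $b\mid ka'c'-k'ac$, and together with $b$ they determine $v$.

First we count the terms with $c\mid a'c'$. Put $m=a'c'/c\le4A$, so that $b\mid km-k'a$. Given $m$ and $c$, there are $O(\LL)$ pairs $(a',c')$. If $km=k'a$, there are $O(KA\LL^2)$ choices of $(k,m,k',a)$ and $O(B)$ choices of $b$. Otherwise $km-k'a=jb$ with $0<|j|\le4K$, and $j$ determines $b$. By \eqref{sizes}, the number of these terms is
$$
\ll KABC\LL^3+K^3A^2C\LL\ll K^{1+2\theta}A^2C^2\LL^3.
$$
The same holds for $c'\mid ac$. Each term is $O(K^{4\theta})$, so their contribution is acceptable.

In the remaining non-zero terms we have $c\ne c'$, $(aa',cc')=1$ and $(k,a)=(k',a')=1$. Define $y$ by $y\equiv-cc'v\ (\mathrm{mod}\ b)$ and $0\le y<b$, and put
$$
\bh=(b,y),\qquad\bw=(a,u)=\Big(a,\frac{kc'+ay}b\Big),\qquad\bw'=(a',u')=\Big(a',\frac{k'c+a'y}b\Big).
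$$
These vectors are integral and primitive, and they satisfy \eqref{triple}. Moreover $(b,kk')=1$, and
$$
k\overline{bc}\equiv u\overline{cc'}\ (\mathrm{mod}\ a),\qquad k'\overline{bc'}\equiv u'\overline{cc'}\ (\mathrm{mod}\ a').
$$
Conversely, take a triple with $a,a'\sim A$, $b\sim B$, $0\le y<b$ and $(aa',cc')=(b,kk')=1$. By \eqref{parallel}, $(a,kc')=(b,kc')=1$ and $(a',k'c)=(b,k'c)=1$. Then $(aa',b)=1$ by \eqref{triple}. So the triple comes from exactly one term, the one with $v\equiv-y\overline{cc'}$.

For primitive $\bw=(a,u)$, let $F(\bw)=K^{-2\theta}\alpha_af_a(u\overline{cc'})$ if $a\sim A$ and $(a,cc')=1$, and let $F(\bw)=0$ otherwise. Thus $|F|\le1$. Define
$$
\mathcal Q(c,c')=\sum_{\substack{(\bw,\bh,\bw')\\b\sim B,\ 0\le y<b\\(b,kk')=1}}\kappa_k\kappa_{k'}F(\bw)F(\bw')f_c(k\overline{ab})f_{c'}(k'\overline{a'b}),
$$
the sum being over triples for $(c,c')$. The proposition will follow from
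\begin{equation}\label{goal}
\sum_{\substack{c,c'\sim C\\c\ne c'}}|\mathcal Q(c,c')|\ll K^{2-6\theta}A^2C^2\LL^2.
\end{equation}

\subsection{Farey dissection}

Put
$$
S=\left\lfloor\Big(\frac{AB}{KC}\Big)^{1/2}\right\rfloor,\qquad W=\frac AS,\qquad H=\frac BS.
$$
Since $C\le X^{1/4-\varepsilon}$, we have
\begin{equation}\label{Sbig}
S\ge CX^\varepsilon.
\end{equation}
Also $W^2\asymp KAC/B$, $H^2\asymp KBC/A$ and $1\le W\le H$.

Divide $[0,1)$ into the intervals $[r_1/l_1,r_2/l_2)$ between consecutive Farey fractions of order $S$. Such an interval is determined by $l=(l_1,l_2)$, and it satisfies $l_1r_2-l_2r_1=1$ and $l_1,l_2\le S<l_1+l_2$. Call it \emph{good} if $l_1,l_2>S/\Delta$. The other intervals number $O(S^2/\Delta^2)$ and have total length $O(1/\Delta)$. The fractions $y/b$ are spaced by at least $(2B)^{-2}$, and $S\le B$. So only $O(B^2/\Delta)$ vectors $\bh$ have $y/b$ outside the good intervals.

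Detect $(b,kk')=1$ by $\sum_{d\mid(b,k)}\sum_{d'\mid(b,k')}\mu(d)\mu(d')$. We discard the terms with $\max(d,d')>\Delta$, and those where $y/b$ is not in a good interval. For each $k,k',d,d'$, this concerns $O(B^2/\Delta)$ vectors $\bh$.

Given $\bh$ and $k$, the vector $\bw$ determines $c'$ and lies in the region $|a|\le2A$, $|\det(\bh,\bw)|\le2kC$. By Lemma \ref{lem:lattice} and \eqref{sizes}, there are $\ll1+AC/B\ll K^{2\theta}AC/B$ pairs $(\bw,c')$. The same holds for $(\bw',c)$. Hence the discarded terms contribute to \eqref{goal}
$$
\ll\sum_{k,k'\le K}\tau(k)\tau(k')\frac{B^2}\Delta K^{4\theta}\Big(\frac{AC}B\Big)^2\ll K^{2-6\theta}A^2C^2\LL^2.
$$

Now fix $c,c'$ and $d,d'\le\Delta$. For a good interval, we write all vectors in the basis $\be_1=(l_1,r_1)$, $\be_2=(l_2,r_2)$, which has determinant $1$. From here on coordinates and norms refer to this basis. The former first coordinate of $\mathbf x=(x_1,x_2)$ is
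$$
l(\mathbf x)=l_1x_1+l_2x_2.
$$
The fraction $y/b$ lies in the interval exactly when $h_1>0$ and $h_2\ge0$. Together with $l(\bh)\sim B$, this gives
\begin{equation}\label{hbox}
h_1>0,\qquad h_2\ge0,\qquad H/2\le|\bh|\le2\Delta H.
\end{equation}
By \eqref{triple} we have $\bw=(a/b)\bh+(kc'/b)(-l_2,l_1)$. Hence $|\bw|\le4\Delta A/S+2KCS/B\le6\Delta W$. Since $l(\bw)>A$, and since the same reasoning applies to $\bw'$,
\begin{equation}\label{wbox}
W/2\le|\bw|,|\bw'|\le6\Delta W.
\end{equation}

Let $\mathcal G$ be the following bipartite multigraph. Its vertex set $V$ consists of a left copy and a right copy of the primitive vectors satisfying \eqref{wbox}. Its edge set $E=E(c,c')$ consists of the triples $t=(\bw,\bh,\bw')$ satisfying \eqref{hbox} and \eqref{wbox}, where $t$ joins $\bw$ on the left to $\bw'$ on the right. \emph{This graph does not depend on $l$.}

For every integer pair $l\in[1,S]^2$, define weights in $[-1,1]$ by
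$$
\sigma_t(l)=\tfrac14\kappa_k\kappa_{k'}\one_{d\mid k,\ d'\mid k'}\one_{l(\bh)\sim B}\,f_c\big(k\,\overline{l(\bw)l(\bh)}\big)f_{c'}\big(k'\,\overline{l(\bw')l(\bh)}\big),
$$
and put
$$
\mathcal M(l)=\max_{\varphi:V\to[-1,1]}\Big|\sum_{t\in E}\sigma_t(l)\varphi(\bw)\varphi(\bw')\Big|.
$$
When $d\mid k$, the condition $d\mid l(\bh)$ is equivalent to $d\mid l(\bw)$ by \eqref{parallel}. Likewise $d'\mid l(\bh)$ is equivalent to $d'\mid l(\bw')$ when $d'\mid k'$. These conditions and the function $F$ can therefore be absorbed into $\varphi$. So the terms that we kept contribute to \eqref{goal} at most
\begin{equation}\label{kept}
4\sum_{c\ne c'}\ \sum_{d,d'\le\Delta}\ \sum_{l\in[1,S]^2}\mathcal M(l).
\end{equation}

\subsection{Analysis of the graph}

Clearly $\#V\ll\Delta^2W^2$. For given $\bh$ and $k$, the region $|\bw|\le6\Delta W$, $|\det(\bh,\bw)|\le2kC$ has area $\ll\Delta kAC/B$. Lemma \ref{lem:lattice} therefore gives
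\begin{equation}\label{edges}
\sum_{c\ne c'}\#E(c,c')\ll(\Delta H)^2K^2\Big(\Delta K^{2\theta}\frac{AC}B\Big)^2=\Delta^4K^{2+4\theta}W^2C^2.
\end{equation}

For $p\in\{c,c'\}$, the \emph{$p$-label} of an edge is the unordered pair formed by the classes of its endpoints modulo $p$. These two classes are distinct. We claim that
\begin{equation}\label{labels}
\text{at each vertex, at most }K^{1.51}\text{ edges have any given $p$-label.}
\end{equation}
By symmetry take $p=c$. We must count the edges at a given vertex whose other endpoint has a given class modulo $c$.

\emph{Case 1: $B\ge K^{1/2}A$.} By Lemma \ref{lem:lattice}, there are $\ll1+\Delta^2W^2/C\ll\Delta^2K^{1/2}$ choices for the other endpoint. Fix both endpoints and $k$. The first equation in \eqref{triple} confines $\bh$ to a coset of $\Z\bw$. As $c\mid\det(\bh,\bw')$ and $c\nmid\det(\bw,\bw')$, it is confined to a coset of $c\Z\bw$. This leaves $\ll1+\Delta H/(CW)\ll\Delta K^{2\theta}$ vectors $\bh$. The number of edges is thus $\ll\Delta^3K^{3/2+2\theta}$.

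\emph{Case 2: $B<K^{1/2}A$.} The determinant of any two vectors from \eqref{hbox} or \eqref{wbox} is $\ll\Delta^2K^{3/2}C$, which is less than $cc'$. So such a primitive vector is determined up to sign by its classes modulo $c$ and $c'$.

At a left vertex $\bw$, both classes of $\bh$ are prescribed, and hence so is $\bh$. For each $k'$, the vector $\bw'$ then lies in a coset of $\Z\bh$, which leaves $O(\Delta)$ choices. This gives $O(\Delta K)$ edges.

At a right vertex $\bw'$, for each $k'$ the vector $\bh$ lies in a coset of $\Z\bw'$, which leaves $\ll\Delta B/A\le\Delta K^{1/2}$ choices. Both classes of $\bw$ are then prescribed. This gives $O(\Delta K^{3/2})$ edges.

Since $\theta\le10^{-6}$ and $K$ is large, \eqref{labels} follows in both cases.

\subsection{Cancellation in the weights}

Let $s$ be the least even integer with $K^s\ge C^{20}$. Then $s\le\LL$ and $K^s\le C^{21}$. Let $t_1,\dots,t_{2s}$ be edges such that, for each $p\in\{c,c'\}$, some $p$-label occurs exactly once among them. We show that
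\begin{equation}\label{bias}
\Big|\frac1{S^2}\sum_{l\in[1,S]^2}\prod_{i=1}^{2s}\sigma_{t_i}(l)\Big|\le C^{-\varepsilon}.
\end{equation}
The values of $l_2$ with $(l_2,cc')>1$ contribute $O(1/C)$. Fix any other $l_2$. The conditions $l(\bh_i)\sim B$ restrict $l_1$ to an interval.

The factor modulo $c$ in $\sigma_t(l)$ is $f_c(\overline{P_t(l_1)})$, where
$$
P_t(T)=\overline k\,(w_1T+w_2l_2)(h_1T+h_2l_2)\in\F_c[T].
$$
As $\bw$ and $\bh$ have distinct classes modulo $c$, this polynomial is square-free of degree $1$ or $2$. Up to scalars it determines the unordered pair of these classes, and that pair is the $c$-label of $t$. Hence Lemma \ref{lem:products} applies modulo $c$ with $m=2s$. In the same way it applies modulo $c'$.

By the Chinese remainder theorem, every additive twist of the complete sum modulo $cc'$ is $O(s^2C)$, once the factors $1/4$ are included. Completing the sum over $l_1$, we bound the left side of \eqref{bias} by
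$$
\ll\frac1C+\frac{s^2C}S\Big(\frac S{C^2}+\LL\Big)\ll\LL^3\left(C^{-1}+X^{-\varepsilon}\right),
$$
where we used \eqref{Sbig}. This proves \eqref{bias}.

We now apply Lemma \ref{lem:graph} of the Appendix, with $l$ uniformly distributed and
$$
M=K^{1.51},\qquad D=K^{1.75},\qquad\rho=C^{-\varepsilon}.
$$
We have $8sM/D\le K^{-1/5}$ and $2\#V\le C^2$, so that
$$
\Big(\rho^{1/2}+(2\#V)^{1/2}(8sM/D)^{s/2}\Big)^{1/s}\le\big(C^{-\varepsilon/2}+C^{-1}\big)^{1/s}\le C^{-\varepsilon/(3s)}\le K^{-100\theta}.
$$
The lemma gives
$$
\frac1{S^2}\sum_l\mathcal M(l)\le K^{7/4}\#V+K^{-100\theta}\#E.
$$
By \eqref{edges} and $SW=A$, the quantity \eqref{kept} is
$$
\ll A^2C^2\big(\Delta^4K^{7/4}+\Delta^6K^{2-96\theta}\big)\ll K^{2-36\theta}A^2C^2.
$$
This proves \eqref{goal} and Proposition \ref{prop:tri}.

\section{Proof of the first Proposition}

Put $z_0=\exp(\LL^{1/2})$, $\Pi=\prod_{p<z_0}p$ and $R=X^{1/2}K^{-\theta}$. Let $\varrho(m,t)$ be $1$ if $m$ has no prime factor in $[z_0,t)$, and $0$ otherwise. Then
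$$
\one_{P^-(m)\ge z}=\varrho(m,z)\sum_{h\mid(m,\Pi)}\mu(h).
$$

\subsection{Decomposition}

For each $k$, Rankin's trick bounds the contribution of $h>X^{\varepsilon/2}$ by
$$
\ll X\LL^2\sum_{\substack{h\mid\Pi\\h>X^{\varepsilon/2}}}\frac{\tau(h)}h\le X\LL^2\exp\Big(-\frac{\varepsilon\LL}{2\log z_0}\Big)\prod_{p<z_0}\Big(1+\frac6p\Big)\ll\frac XK.
$$
For the other $h$ we have $dh\le R$. Write $m=hm'$, so that $\varrho(m,z)=\varrho(m',z)$.

We iterate Buchstab's identity
$$
\varrho(m',t)=1-\sum_{c\mid m',\ z_0\le c<t}\varrho(m'/c,c),
$$
and stop as soon as $dh$ times the product of the extracted primes exceeds $R$. The result is
\begin{equation}\label{buchstab}
\varrho(m',z)=\sum_{\substack{r\mid m'\\dhr\le R}}\mu(r)-\sum_{\substack{m'=rca,\ c<P^-(r)\\dhr\le R<dhrc}}\mu(r)\varrho(a,c),
\end{equation}
where $c$ and all prime factors of $r$ lie in $[z_0,z)$. Put $b=dhr$. The prime factors of $d$, $h$ and $r$ lie in disjoint ranges, so $b$ determines all three.

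\subsection{The linear terms}

By Lemma \ref{lem:typeI}, the first sum in \eqref{buchstab} contributes at most
$$
\sum_{k\le K}\sum_{b\le R}\Big|\sum_{n\equiv0(b)}g\left(\frac nX\right)f_n(k)\Big|\ll K\LL^{O(1)}X^{23/32}\big(R^{9/16}+K^2\big)\ll K^{1-\theta/2}X\LL^{O(1)}.
$$

\subsection{The trilinear terms}

In the second sum the modulus is $abc$, with $c\nmid b$. Write $a=a_0a_1$, where $a_0\mid b^\infty$ and $(a_1,b)=1$. We have
$$
\sum_{\substack{a_0\mid b^\infty\\a_0>K^\theta}}\frac{\tau(a_0)}{a_0}\le K^{-\theta/2}\prod_{p\mid b}\big(1-p^{-1/2}\big)^{-2}\ll K^{-\theta/2}\tau(b).
$$
So the terms with $a_0>K^\theta$ contribute $\ll K^{1-\theta/2}X\LL^{O(1)}$. Those with $c\mid a_1$ contribute $\ll KX\LL^{O(1)}/z_0$. We discard both kinds.

Put $b_1=a_0b$. Then $a_1$, $b_1$ and $c$ are pairwise coprime, and
$$
b_1\le X^{1/2},\qquad a_1\le\frac X{bc}<K^\theta X^{1/2},\qquad z_0\le c<X^{1/4-\varepsilon}.
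$$
No prime factor of $b$ lies in $[z_0,c)$, so $\varrho(a,c)=\varrho(a_1,c)$.

Apart from coprimality, three conditions link $c$ to the other variables: $c<P^-(r)$, $c>R/b$ and $\varrho(a_1,c)=1$. Each compares $c$ with an integer in $[1,X]$ that depends only on $b$ or only on $a_1$. For integers $x,x'\in[1,X]$,
$$
\one_{x\le x'}=\int_0^1e\big((x'-x)t\big)\sum_{0\le j\le X}e(-jt)\,\mathrm dt,
$$
so each condition can be separated at the cost of a factor $O(\LL)$.

Finally we split the variables into dyadic ranges meeting the support of $g$, and separate $g(a_1b_1c/X)$ by Mellin inversion. The resulting coefficients do not depend on $k$. Those of $a_1$ and $c$ are bounded by $1$, and that of $b_1$ is bounded by $\tau(b_1)$. Proposition \ref{prop:tri} bounds the total by $K^{1-\theta}X\LL^{O(1)}$. This proves Proposition \ref{prop:sieve}.

\section{Proof of the Theorems}

In each of the next two subsections we make one choice of $\varepsilon$, $g$ and $\lambda$. If $C_0$ is large enough, then \eqref{Krange}, Proposition \ref{prop:sieve} and Markov's inequality show that
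\begin{equation}\label{goodk}
\Big|\sum_d\lambda_d\sum_{P^-(m)\ge z}g\left(\frac{dm}X\right)f_{dm}(k)\Big|\le\frac X{\LL^2}
\end{equation}
for all but at most $K\LL^{-2}$ integers $k\le K$. Fix such a $k$. In this section all implied constants are absolute.

\subsection{Two prime factors}

Take $0\le g\le1$ with $g=1$ on $[1/8,1/2]$. Let $\lambda$ be the indicator of the primes in $I=(X^{1/2-2\varepsilon},X^{1/2-\varepsilon}]$.

In \eqref{goodk} we then have $X^{1/2}<m\le X^{1/2+2\varepsilon}<z^3$. So $m$ is a prime, or a product of two primes in $[z,X^{1/4+3\varepsilon}]$. The composite $m$ contribute
$$
\ll\sum_{q\in I}\ \sum_{z\le p\le X^{1/4+3\varepsilon}}\frac X{pq\LL}\ll\varepsilon^2\frac X\LL.
$$
Hence
\begin{equation}\label{signed}
\sum_{q\in I}\sum_pg\left(\frac{pq}X\right)\Kl(k^2;pq)\ll\varepsilon^2\frac X\LL.
\end{equation}

For the absolute values we use Michel's argument \cite{Mi}, in the range made available by \cite{FKM1}. The interval $I$ contains $\gg\varepsilon\LL$ disjoint intervals $(Q,2Q]$. For each, consider the $\gg X/\LL^2$ pairs with $q\sim Q$ and $p\sim X/(8Q)$. We have
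$$
\Kl(k^2;pq)=f_p(k\overline q)f_q(k\overline p).
$$
Apply the first part of Lemma \ref{lem:vertical} to the sum over $q$ for the first factor, and to the sum over $p$ for the second. The polynomials $U_j(t/2)$ are orthonormal for $\mu_{\mathrm{ST}}$. So each factor separately is equidistributed for $\mu_{\mathrm{ST}}$ on these pairs, uniformly in $Q$ and $k$.

As $\mu_{\mathrm{ST}}([-1/2,1/2])\le1/\pi<1/3$, both factors exceed $1/2$ in absolute value for at least a third of the pairs. Therefore
\begin{equation}\label{absolute}
\sum_{q\in I}\sum_pg\left(\frac{pq}X\right)|\Kl(k^2;pq)|\gg\varepsilon\frac X\LL.
\end{equation}

Fix $\varepsilon$ so small that the sum in \eqref{absolute} is at least twice the absolute value of the sum in \eqref{signed}. Then, for both signs,
$$
\sum_{q\in I}\sum_pg\left(\frac{pq}X\right)\big(|\Kl(k^2;pq)|\pm\Kl(k^2;pq)\big)\gg\varepsilon\frac X\LL.
$$
Each term is at most $8$, and it vanishes unless $\pm\Kl(k^2;pq)>0$. All pairs that occur satisfy $X^{0.48}<q<p$ and $pq\le X$. This proves Theorem \ref{thm:two}.

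\subsection{Prime moduli}

Take $0\le g\le1$ with $g=1$ on $[\varepsilon,1-\varepsilon]$. Let $\lambda_1=1$, and $\lambda_q=-1$ for primes $q\in[z,X^{1/2-\varepsilon}]$. The sum in \eqref{goodk} becomes
$$
\sum_{P^-(n)\ge z}w(n)g\left(\frac nX\right)f_n(k),\qquad w(n)=1-\#\{q\mid n:\ q\le X^{1/2-\varepsilon}\}.
$$
Here $n$ has at most four prime factors, counted with multiplicity, so the terms are bounded. The $n$ that are not square-free contribute $O(X/z)$. By the upper bound sieve, those with a prime factor in $[z,X^{1/4+\varepsilon}]$ or in $(X^{1/2-\varepsilon},X^{1/2}]$ contribute $O(\varepsilon X/\LL)$.

Every other $n$ in the sum has one, two or three prime factors, all larger than $X^{1/4+\varepsilon}$. The weight $w(n)$ is $1$, $0$ or $-2$ respectively. Removing $g$ from the primes costs $O(\varepsilon X/\LL)$, and we obtain
\begin{equation}\label{identity}
\sum_{p\le X}\Kl(k^2;p)=2\sum_{X^{1/4+\varepsilon}<p_1<p_2<p_3}g\left(\frac{p_1p_2p_3}X\right)f_{p_1p_2p_3}(k)+O\left(\varepsilon\frac X\LL\right).
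\end{equation}

By \eqref{twisted} and the inequality $|x_1x_2x_3|\le\frac13\sum|x_i|^3$, the triple sum is in absolute value at most
$$
\frac16\sum_{\substack{p_1,p_2,p_3>X^{1/4+\varepsilon}\\p_1p_2p_3\le X}}\big|f_{p_1}(k\overline{p_2p_3})\big|^3.
$$
Fix $p_1$, which is less than $X^{1/2}$. Cover the range of $(p_2,p_3)$ by disjoint products of intervals $(P,(1+\varepsilon)P]$ with $P\ge X^{1/4+\varepsilon}$. By the second part of Lemma \ref{lem:vertical}, the values $f_{p_1}(k\overline{p_2p_3})$ are equidistributed for $\mu_{\mathrm{ST}}$ on each product, uniformly. Since $\int|t|^3\,\mathrm d\mu_{\mathrm{ST}}=64/(15\pi)$, the prime number theorem gives
$$
\Big|\sum_{p\le X}\Kl(k^2;p)\Big|\le\Big(\frac{128}{15\pi}\,\mathcal I+O(\varepsilon)\Big)\frac X\LL,\qquad
\mathcal I=\frac16\iint\limits_{\substack{u_1+u_2+u_3=1\\u_i\ge1/4}}\frac{\mathrm du_1\,\mathrm du_2}{u_1u_2u_3}.
$$

The region of integration is a triangle of area $1/32$. On it, $x=u_1u_2u_3$ lies in $[1/32,1/27]$, so $1/x\le59-864x$ by convexity. Substituting $u_i=(1+t_i)/4$, we find that the mean value of $x$ is $\frac1{64}\big(1+1+\frac14+\frac1{60}\big)=\frac{17}{480}$. Thus
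$$
\mathcal I\le\frac1{192}\Big(59-864\cdot\frac{17}{480}\Big)=\frac{71}{480},\qquad\frac{128}{15\pi}\,\mathcal I\le\frac{284}{225\pi}<0.402.
$$
For small fixed $\varepsilon$ this proves Theorem \ref{thm:primes}, even with $0.405$ in place of $0.41$.

\subsection{Individual values of $k$}

Let $K$ be a large power of $2$. Apply the two results just proved at each point $X_i=1.001^i$ for which \eqref{Krange} holds. The number of $k\in(K/2,K]$ that are exceptional for some $i$ is
$$
\ll K\sum_{\log X_i\ge(\log K)^3}(\log X_i)^{-2}\ll K(\log K)^{-3}.
$$
Take any other $k\in(K/2,K]$, and let $X$ be in the range of Corollary \ref{cor}. The point $X_i$ with $X_i\le X<X_{i+1}$ satisfies \eqref{Krange}. Passing from $X_i$ to $X$ changes the sum over primes by at most $(0.002+o(1))\pi(X)$. The pairs $(p,q)$ found at $X_i$ have $q>X_i^{0.48}$, so they are also counted at $X$. This proves Corollary \ref{cor}, after decreasing $c_0$ if necessary.

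\section{Conclusion}\label{sec:conclusion}

Proposition \ref{prop:tri} allows arbitrary coefficients, so it carries information that sums over progressions alone do not give. This is what lets us separate moduli with two prime factors from the rest. Two problems are left open.

{\bf Challenge 1: A single value of $k$}

The average over $k$ supplies the degree of the graph $\mathcal G$. For $K=1$ the typical degree is bounded, and Lemma \ref{lem:graph} gives nothing. The sieve also needs a saving of a power of $\log X$, while our saving is a small power of $K$. This is the source of the lower bound in \eqref{Krange}. We have not tried to optimize $C_0$.

{\bf Challenge 2: Three primes larger than $X^{1/4}$}

By \eqref{identity}, these moduli are the only obstacle to the bound $o(\pi(X))$ in Theorem \ref{thm:primes}. The restriction $C\le X^{1/4-\varepsilon}$ comes from \eqref{Sbig}, which is the P\'olya--Vinogradov range for the modulus $cc'$.

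Sign changes at primes would also need a lower bound for the mean of $|\Kl(k^2;p)|$. Conjecture \ref{conj} predicts the value $8/(3\pi)=0.848\ldots$, and by Theorem \ref{thm:primes} any constant above $0.41$ would suffice for the non-exceptional $k$. We know of no positive lower bound for so short a family.

\appendix
\section{}

\begin{lemma}\label{lem:graph}
Let $(V,E)$ be a finite multigraph without loops, with two labellings of its edges. Suppose that in each labelling at most $M$ edges at any vertex have the same label. Let $s\ge2$ be even. Call a sequence of $2s$ edges \emph{generic} if, in each labelling, some label occurs in it exactly once.

Let $(\sigma_t)_{t\in E}$ be random variables in $[-1,1]$ with $|\mathbb E\,\sigma_{t_1}\cdots\sigma_{t_{2s}}|\le\rho$ for all generic sequences. Write $v_t,v_t'$ for the endpoints of $t$. Then for any $D\ge1$,
$$
\mathbb E\max_{\varphi:V\to[-1,1]}\Big|\sum_{t\in E}\sigma_t\varphi(v_t)\varphi(v_t')\Big|\le D\,\#V+\#E\left(\rho^{1/2}+(2\#V)^{1/2}\Big(\frac{8sM}D\Big)^{s/2}\right)^{1/s}.
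$$
\end{lemma}

\begin{proof}
Delete vertices of degree less than $D$, one at a time, for as long as possible. This removes at most $D\,\#V$ edges and does not depend on $\sigma$. So it suffices to prove the bound without its first term, for a non-empty graph in which every degree $\deg v$ is at least $D$.

Give $V$ the probability measure $\nu(v)=\deg v/(2\#E)$, and put
$$
\mathcal P(v,v')=\frac1{\deg v}\sum_{t\text{ joins }v,v'}\sigma_t.
$$
The operator $\mathcal P$ is self-adjoint on $L^2(\nu)$, and the sum in the lemma equals $\#E\,\langle\mathcal P\varphi,\varphi\rangle$. Since $s$ is even and $|\varphi|\le1$, the spectral theorem and H\"older's inequality give
\begin{equation}\label{power}
|\langle\mathcal P\varphi,\varphi\rangle|^s\le\langle\mathcal P^s\varphi,\varphi\rangle\le\sum_v\nu(v)\sum_{v'}|\mathcal P^s(v,v')|.
\end{equation}
The right side does not involve $\varphi$.

Fix $v$, and run two independent random walks of length $s$ from $v$, each step using a uniformly chosen edge at the current vertex. Let $\pi_1(v')$ be the probability that the first walk ends at $v'$. Let $\pi_2(v')$ be the probability that both walks end at $v'$ and that their $2s$ edges do not form a generic sequence. Expanding the square, we get
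$$
\mathbb E\,\mathcal P^s(v,v')^2\le\rho\,\pi_1(v')^2+\pi_2(v').
$$
By Cauchy's inequality,
\begin{equation}\label{ell1}
\sum_{v'}\mathbb E|\mathcal P^s(v,v')|\le\rho^{1/2}+\Big(\#V\sum_{v'}\pi_2(v')\Big)^{1/2}.
\end{equation}

If the sequence is not generic, then one of the labellings takes at most $s$ values on it. So at least $s$ of the $2s$ steps repeat an earlier label. Given all earlier steps, a step does this with probability at most $2sM/D$. Summing over the two labellings and over the positions of $s$ repeats, we obtain
$$
\sum_{v'}\pi_2(v')\le2\binom{2s}s\Big(\frac{2sM}D\Big)^s\le2\Big(\frac{8sM}D\Big)^s.
$$
Insert this into \eqref{ell1}, take expectations in \eqref{power}, and apply H\"older's inequality once more. The lemma follows.
\end{proof}

\end{document}
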